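\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restated}{Theorem~\ref{thm:decomp}}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notn}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ho}{{\widehat{0}}}
\newcommand{\hi}{{\widehat{1}}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\bK}{\mathbf{K}}

\title{A recursion for the $cd$-index of a poset subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The decomposition theorem expresses the $cd$-index of a subdivided Eulerian poset in terms of local $cd$-indices. It is due to Ehrenborg--Karu for Gorenstein$^*$ posets and to Dornian--Katz--Tsang for strong formal subdivisions. We give a short proof of the general case. Sorting chains by the fiber that contains their largest element yields a linear recursion on the base poset, and expanding this recursion gives the theorem. We also deduce the theorem of Dornian--Katz--Tsang that the mixed $cd$-index determines the local and mixed $h$-polynomials.
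\end{abstract}

\maketitle

\section{Introduction}

The numbers of flags of faces in a polytope satisfy many linear relations, and the same relations hold in every Eulerian poset. The $cd$-index $\Phi$ of Fine and Bayer--Klapper \cite{BK} records these numbers without redundancy. It refines the toric $h$-polynomial, which Bayer and Ehrenborg \cite{BE} obtained from it by a linear map.

It is natural to ask how these invariants change under subdivision. Stanley \cite{St92} showed that the $h$-polynomial of a subdivision is a sum of local contributions, one for each face. Katz and Stapledon \cite{KS} developed this theory for \emph{strong formal subdivisions} $\phi\colon\Gamma\to B$ and combined the contributions into the \emph{mixed $h$-polynomial}. For the $cd$-index, the local contribution of $x\in B$ is the \emph{local $cd$-index} $\ell^\Phi_{\Gamma_x}$ of the poset $\Gamma_x=\phi^{-1}[\ho,x]$. Building on Karu's work \cite{Ka}, Ehrenborg and Karu \cite[Theorem~2.7]{EK} used sheaves on posets to prove the corresponding formula for Gorenstein$^*$ posets. The general statement is due to Dornian, Katz and Tsang \cite[Theorem~1.1]{DKT}; see also Dornian's thesis \cite{Do}.

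\begin{theorem}[Decomposition theorem]\label{thm:decomp}
If $\phi\colon\Gamma\to B$ is a strong formal subdivision of rank $0$ from a lower Eulerian poset to an Eulerian poset, then
\[
\Phi_\Gamma=\sum_{x\in B}\ell^\Phi_{\Gamma_x}\cdot\Phi_{[x,\hi]}.
\]
\end{theorem}

The argument of \cite{Do,DKT} is the only earlier one that we know in this generality. It subdivides one element of $B$ at a time. To do so, it develops criteria for near-Eulerian posets and a theory of extensions of subdivisions, factors $\phi$ through a sequence of intermediate posets, proves that these are Eulerian, and compares the flags of consecutive ones.

The purpose of this paper is to give a proof that needs no factorization. Let $A_x$ be the $ab$-index of $\phi^{-1}[\ho,x)$, and let $\rho$ be the rank function. Sorting chains by their largest element shows that
\[
A_x=\sum_{w<x}\bigl(\ell^\Phi_{\Gamma_w}+A_w\,b\bigr)(a-b)^{\rho(x)-\rho(w)-1}.
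\]
When this recursion is expanded, the coefficient of $\ell^\Phi_{\Gamma_w}$ is, term by term, the sum over chains that defines $\Phi_{[w,x]}$. The Eulerian hypotheses serve only to show that the terms of the theorem are defined.

Sorting chains by their largest element is a standard device for the $ab$-index; compare \cite{St94,ER}. The description of $\ell^\Phi_{\Gamma_x}$ as a difference of two chain counts also appears in \cite[Section~5]{DKT}. Our contribution is to combine the two into a closed recursion on $B$.

In \cite{DKT}, Theorem~\ref{thm:decomp} leads to the \emph{mixed $cd$-index} $\Omega_\phi$, in which the two factors of each summand are written in separate variables. Two linear maps $L_\Omega$ and $H'_\Omega$, recalled in Section~\ref{sec:mixed}, are constructed there, and the following is shown.

\begin{theorem}\label{thm:mixed}
For $\phi$ as in Theorem~\ref{thm:decomp}, $L_\Omega(\Omega_\phi)$ is the local $h$-polynomial of $\phi$, and $H'_\Omega(\Omega_\phi)$ is its mixed $h$-polynomial.
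\end{theorem}

We prove this theorem as well. The deduction follows the outline of \cite{DKT}, and the saving comes from the new proof of Theorem~\ref{thm:decomp}. The only facts quoted without proof in either argument are the existence of the $cd$-index and of the $g$-polynomial of an Eulerian poset.

Sections~\ref{sec:posets} and~\ref{sec:cd} fix definitions. In Section~\ref{sec:sfs} we check that the posets $\Gamma_x$ have local $cd$-indices. Theorem~\ref{thm:decomp} is proved in Section~\ref{sec:decomp} and Theorem~\ref{thm:mixed} in Section~\ref{sec:mixed}. Section~\ref{sec:example} illustrates the recursion.

\section{Posets}\label{sec:posets}

\begin{notn}
All posets are finite and graded, with a minimum $\ho$. The rank function satisfies $\rho(\ho)=0$, and $\rho(w,x):=\rho(x)-\rho(w)$. If $P$ has rank $n\geq1$, its \emph{boundary} $\partial P$ is the lower order ideal generated by the elements of rank $n-1$ that have a unique cover. If $P$ has a maximum $\hi$, this is $[\ho,\hi)$.
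\end{notn}

\begin{defn}
A poset is \emph{lower Eulerian} if $\sum_{y\in[y_1,y_2]}(-1)^{\rho(y)}=0$ whenever $y_1<y_2$. It is \emph{Eulerian} if it also has a maximum. Following Stanley \cite{St94}, a poset $P$ of rank $n\geq1$ is \emph{near-Eulerian} if $P=Q\setminus\{q,\hi\}$, where $Q$ is Eulerian of rank $n+1$ and $\rho(q)=n$.
\end{defn}

In the last situation, every element of rank $n-1$ has exactly two covers in $Q$. It therefore has a unique cover in $P$ exactly when it lies below $q$. Hence $\partial P=[\ho,q)$.

\section{The $cd$-index and the local $cd$-index}\label{sec:cd}

Let $R_\Psi=\bK\langle a,b\rangle$, where $\bK$ is a field of characteristic $0$. Put $z=a-b$, $c=a+b$ and $d=ab+ba$, and let $R_\Phi=\bK\langle c,d\rangle\subset R_\Psi$.

\begin{defn}
The \emph{$ab$-index} of a poset $P$ of rank $n$ is
\begin{equation}\label{eq:chains}
\Psi_P=\sum_{\ho=y_0<\dots<y_k} z^{\rho(y_0,y_1)-1}b\cdots z^{\rho(y_{k-1},y_k)-1}b\,z^{n-\rho(y_k)},
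\end{equation}
summed over all chains of $P$ that contain $\ho$. That is, a chain contributes the word of length $n$ with $b$ at the positive ranks it meets and $z$ elsewhere.
\end{defn}

Set $\theta(\ho)=1$, and $\theta(y)=\Psi_{[\ho,y)}\,b$ for $y\neq\ho$. Grouping the chains by their largest element gives
\begin{equation}\label{eq:top}
\Psi_P=\sum_{y\in P}\theta(y)\,z^{n-\rho(y)}.
\end{equation}
Note that $\theta(y)$ depends only on $[\ho,y]$. If $P$ has a maximum and $n\geq1$, then \eqref{eq:top} gives $\Psi_P=\Psi_{\partial P}(z+b)=\Psi_{\partial P}\,a$.

\begin{theorem}[Fine, Bayer--Klapper \cite{BK}]
If $Q$ is Eulerian of positive rank, then $\Psi_{\partial Q}\in R_\Phi$.
\end{theorem}

This element is the \emph{$cd$-index} $\Phi_Q$.

\begin{defn}
The \emph{local $cd$-index} and the \emph{$cd$-index} of a near-Eulerian poset $P$ are
\[
\ell^\Phi_P=\Psi_P-\Psi_{\partial P}\,a
\qquad\text{and}\qquad
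\Phi_P=\ell^\Phi_P+\Psi_{\partial P}.
\]
For the one-element poset, both are defined to be $1$.
\end{defn}

If $P=Q\setminus\{q,\hi\}$, then $\Psi_{\partial P}=\Phi_{[\ho,q]}$, and $\Phi_Q=\Psi_P+\Psi_{\partial P}\,b$ by \eqref{eq:top}. Thus $\ell^\Phi_P=\Phi_Q-\Phi_{[\ho,q]}\,c$, which is the form used in \cite{DKT}. In particular $\ell^\Phi_P$ and $\Phi_P$ lie in $R_\Phi$. If $P$ is itself Eulerian of positive rank, then $\ell^\Phi_P=0$ and the two meanings of $\Phi_P$ agree.

\section{Strong formal subdivisions}\label{sec:sfs}

\begin{defn}[{\cite[Definition~3.17]{KS}}]
Let $\Gamma$ be lower Eulerian and $B$ Eulerian. A \emph{strong formal subdivision of rank $0$} is an order-preserving surjection $\phi\colon\Gamma\to B$ such that $\rho(y)\leq\rho(\phi(y))$ for all $y$, and such that whenever $\phi(y)\leq x$:
\begin{enumerate}
\item[(S1)] some $y'\geq y$ has $\phi(y')=x$ and $\rho(y')=\rho(x)$;
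\item[(S2)] $\displaystyle\sum_{y'\geq y,\ \phi(y')=x}(-1)^{\rho(y')}=(-1)^{\rho(x)}$.
\end{enumerate}
\end{defn}

\begin{notn}
Fix such a map. For $x\in B$, consider the lower order ideals $\Gamma_x=\phi^{-1}[\ho,x]$ and $\Gamma_{<x}=\phi^{-1}[\ho,x)$. The rank inequality gives $\Gamma_\ho=\{\ho\}$.
\end{notn}

The next lemma is one direction of \cite[Proposition~4.4]{DKT}. We verify it from the definition.

\begin{lemma}\label{lem:near}
For $x\neq\ho$, the poset $\Gamma_x$ is near-Eulerian of rank $\rho(x)$, with boundary $\Gamma_{<x}$.
\end{lemma}

\begin{proof}
Let $m=\rho(x)$. Form $Q$ from $\Gamma_x$ by adjoining an element $q$ lying above exactly $\Gamma_{<x}$, and then a maximum $\hi$. By (S1), all maximal elements of $\Gamma_x$ have rank $m$. By (S1) applied to the elements covered by $x$, all maximal elements of $\Gamma_{<x}$ have rank $m-1$. So $Q$ is graded of rank $m+1$, and $\rho(q)=m$.

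It remains to show that $Q$ is Eulerian. The alternating sum vanishes on $[q,\hi]$ and on the nontrivial intervals of $\Gamma_x$. For $y\in\Gamma_{<x}$, applying (S2) to each fiber gives
\[
\sum_{y'\in[y,q]}(-1)^{\rho(y')}=\sum_{\phi(y)\leq w<x}(-1)^{\rho(w)}+(-1)^m=0,
\]
since $[\phi(y),x]$ is Eulerian. Finally, let $y\in\Gamma_x$. The interval $[y,\hi]$ is the disjoint union of $[y,q]$, which may be empty, the set $\{y'\geq y:\phi(y')=x\}$, and $\{\hi\}$. These contribute $0$, $(-1)^m$ and $(-1)^{m+1}$.
\end{proof}

\section{The decomposition theorem}\label{sec:decomp}

\begin{restated}
If $\phi\colon\Gamma\to B$ is a strong formal subdivision of rank $0$ from a lower Eulerian poset to an Eulerian poset, then
\[
\Phi_\Gamma=\sum_{x\in B}\ell^\Phi_{\Gamma_x}\cdot\Phi_{[x,\hi]}.
\]
\end{restated}

\begin{proof}
If $B$ has one element, both sides are $1$, so assume otherwise. For $x\in B$ put
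\[
\ell_x=\ell^\Phi_{\Gamma_x},\qquad
A_x=\Psi_{\Gamma_{<x}},\qquad
T_x=\sum_{\phi(y)=x}\theta(y)\,z^{\rho(x)-\rho(y)},
\]
where $A_\ho=0$. By Lemma~\ref{lem:near} and the definition of the local $cd$-index, $\Psi_{\Gamma_x}=\ell_x+A_x\,a$; this also holds for $x=\ho$. On the other hand, \eqref{eq:top} applied to $\Gamma_x$ and to $\Gamma_{<x}$ gives
\[
\Psi_{\Gamma_x}=T_x+A_x\,z
\qquad\text{and}\qquad
A_x=\sum_{w<x}T_w\,z^{\rho(w,x)-1}.
\]
Comparing the two expressions for $\Psi_{\Gamma_x}$, we find $T_x=\ell_x+A_x\,b$. Therefore
\begin{equation}\label{eq:rec}
A_x=\sum_{w<x}(\ell_w+A_w\,b)\,z^{\rho(w,x)-1}.
\end{equation}
Substitute \eqref{eq:rec} into itself until no $A_w$ remains. The result is
\[
A_x=\sum_{w_0<\dots<w_k<x}\ell_{w_0}\,z^{\rho(w_0,w_1)-1}b\cdots z^{\rho(w_{k-1},w_k)-1}b\,z^{\rho(w_k,x)-1}.
\]
For fixed $w_0=w$, the sum of the words following $\ell_w$ is the definition \eqref{eq:chains} of $\Psi_{[w,x)}=\Phi_{[w,x]}$. Hence
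\begin{equation}\label{eq:boundary}
A_x=\sum_{w<x}\ell_w\cdot\Phi_{[w,x]}.
\end{equation}
Since $\Phi_\Gamma=\ell_\hi+A_\hi$ and $\Phi_{[\hi,\hi]}=1$, the case $x=\hi$ is the theorem.
\end{proof}

\section{The mixed $cd$-index and the mixed $h$-polynomial}\label{sec:mixed}

We keep the notation $\ell_x$ and $A_x$. The definitions in this section are those of \cite[Sections~6 and~7]{DKT}.

\subsection{The mixed $cd$-index}
Let $e$ be a symbol of degree $-1$, and put $R^e_\Psi=R_\Psi\oplus\bK e$ and $R^e_\Phi=R_\Phi\oplus\bK e$. From now on, the $cd$-index of a one-element poset is $e$; its local $cd$-index is still $1$. Let $p\mapsto p'$ identify $R_\Phi$ with a second copy $R'_\Phi=\bK\langle c',d'\rangle$, and let $R_\Omega=R'_\Phi\otimes R^e_\Phi$.

\begin{defn}
For $x\in B$, let
\[
\Omega_x=\sum_{w\leq x}\ell'_w\otimes\Phi_{[w,x]}\in R_\Omega,
\]
which is homogeneous of degree $\rho(x)-1$. The \emph{mixed $cd$-index} of $\phi$ is $\Omega_\phi=\Omega_\hi$.
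\end{defn}

Define a linear map $\Delta$ on $R^e_\Psi$ by $\Delta(e)=e\otimes e$ and, for a word $v=v_1\cdots v_n$ in $a$ and $b$,
\[
\Delta(v)=e\otimes v+v\otimes e+\sum_{i=1}^n v_1\cdots v_{i-1}\otimes v_{i+1}\cdots v_n.
\]
The last sum obeys the Leibniz rule. It sends $c$ to $2(1\otimes1)$ and $d$ to $c\otimes1+1\otimes c$, so $\Delta$ restricts to $R^e_\Phi$. It also sends $z$ to $0$, so it splits a word in $z$ and $b$ at each $b$ in turn. In \eqref{eq:chains}, this splits a chain at each of its elements. We recover the formula of Ehrenborg and Readdy \cite{ER}: for Eulerian $Q$,
\begin{equation}\label{eq:ER}
\Delta(\Phi_Q)=\sum_{x\in Q}\Phi_{[\ho,x]}\otimes\Phi_{[x,\hi]}.
\end{equation}

Write $\Delta(v)=\sum v_{(1)}\otimes v_{(2)}$. Let $X$ and $Y$ be linear maps to a polynomial ring, with $Y$ defined on $R^e_\Psi$. According as $X$ is defined on $R^e_\Psi$ or on $R_\Omega$, set
\begin{align*}
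(X*Y)(v)&=\sum X(v_{(1)})\,Y(v_{(2)}),\\
(X*Y)(p'\otimes v)&=\sum X(p'\otimes v_{(1)})\,Y(v_{(2)}).
\end{align*}
Applying \eqref{eq:ER} to each term of $\Omega_x$ and exchanging the two sums gives
\begin{equation}\label{eq:conv}
(X*Y)(\Omega_x)=\sum_{w\leq x}X(\Omega_w)\,Y(\Phi_{[w,x]}).
\end{equation}
This is the comodule property of \cite{DKT}.

\subsection{The mixed $h$-polynomial}
For $f\in\bK[t,u]$, let $\ov f(t,u)=f(u,t)$, and let $\tau(f)$ consist of the terms $t^iu^j$ of $f$ with $i<j$. For a lower Eulerian poset $P$ of rank $n$, the \emph{$h$-polynomial} is given by
\[
\ov{h(P)}=\sum_{y\in P}g([\ho,y])\,(t-u)^{n-\rho(y)}.
\]
Here the \emph{$g$-polynomial} of a one-element poset is $1$. For Eulerian $Q$ of positive rank, $g(Q)$ is the unique polynomial with $\tau(g(Q))=g(Q)$ and $h(Q)=g(Q)$; see \cite[Section~3.16]{EC1} for its existence. The second condition reads $g(Q)-\ov{g(Q)}=(u-t)\,h(\partial Q)$, so
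\begin{equation}\label{eq:g}
g(Q)=\tau\bigl((u-t)\,h(\partial Q)\bigr).
\end{equation}

\begin{defn}[\cite{St92,KS}]
Let $Q^*$ denote the dual of a poset $Q$. For $x\in B$, put
\[
\ell^h_x=\sum_{w\leq x}h(\Gamma_w)\,(-1)^{\rho(w,x)}g([w,x]^*).
\]
The \emph{local $h$-polynomial} of $\phi$ is $\ell^h_\hi$, and its \emph{mixed $h$-polynomial} is
\[
h_B(\Gamma)=\sum_{x\in B}(t'u')^{\rho(x)}\,\ell^h_x(t/t',u/u')\,g([x,\hi];tt',uu').
\]
\end{defn}

\subsection{Linear maps}
Let $\kappa\colon R_\Psi\to\bK[t,u]$ be the algebra map with $\kappa(a)=t-u$ and $\kappa(b)=0$, and extend it linearly by $\kappa(e)=0$. Linear maps $F,G\colon R^e_\Psi\to\bK[t,u]$ are defined recursively by $F(e)=0$, $G(e)=1$ and
\[
\ov{F(v)}=(G*\kappa)(v),\qquad G(v)=\tau\bigl((u-t)F(v)\bigr)\qquad(v\in R_\Psi).
\]

\begin{lemma}[Bayer--Ehrenborg \cite{BE}]\label{lem:BE}
We have $F(\Psi_P)=h(P)$ for lower Eulerian $P$, and $G(\Phi_Q)=g(Q)$ for Eulerian $Q$.
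\end{lemma}

\begin{proof}
Since $\kappa$ kills $e$ and every word containing $b$, we have $\ov{F(z^k)}=(t-u)^k$ and $\ov{F(vbz^k)}=G(v)(t-u)^k$. If $P$ has rank $n$, then \eqref{eq:top} gives
\[
\ov{F(\Psi_P)}=\sum_{y\in P}G(\Phi_{[\ho,y]})\,(t-u)^{n-\rho(y)}.
\]
So the second claim in ranks at most $n$ implies the first in rank $n$. By \eqref{eq:g}, the first in rank $n$ implies the second in rank $n+1$. The induction starts with $G(e)=1$.
\end{proof}

\subsection{Mixed maps}
For a word $v$, including $v=e$, let $v^{\mathrm{rev}}$ be its reverse and put
\[
G^*(v)=(-1)^{\deg v+1}G(v^{\mathrm{rev}}),\qquad G'(v)=G(v)(tt',uu').
\]
For $p,v\in R_\Phi$, put $H_\Omega(p'\otimes e)=F(p)$ and $H_\Omega(p'\otimes v)=G(pv)$. The maps of Theorem~\ref{thm:mixed} are
\[
L_\Omega=H_\Omega*G^*
\qquad\text{and}\qquad
H'_\Omega=L'_\Omega*G',
\]
where $L'_\Omega(\omega)=(t'u')^{\deg\omega+1}L_\Omega(\omega)(t/t',u/u')$ for homogeneous $\omega\in R_\Omega$.

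\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
We first show that $H_\Omega(\Omega_x)=h(\Gamma_x)$. For $x=\ho$ both sides are $1$. For $x\neq\ho$, Lemma~\ref{lem:near} shows that $\Gamma_{<x}$ is the boundary of an Eulerian poset $E$. Then $\Phi_E=A_x$ and $\Psi_E=A_x\,a$, so Lemma~\ref{lem:BE} gives $G(A_x)=g(E)=h(E)=F(A_x\,a)$. Hence
\begin{equation}\label{eq:hx}
h(\Gamma_x)=F(\ell_x+A_x\,a)=F(\ell_x)+G(A_x).
\end{equation}
By \eqref{eq:boundary}, the right side is $H_\Omega(\Omega_x)$.

Dualizing an Eulerian poset reverses the words in its $cd$-index, so
\[
G^*(\Phi_{[w,x]})=(-1)^{\rho(w,x)}g([w,x]^*).
\]
Now \eqref{eq:conv} gives $L_\Omega(\Omega_x)=\ell^h_x$ for every $x$, and $x=\hi$ is the first assertion. It follows that $L'_\Omega(\Omega_x)=(t'u')^{\rho(x)}\ell^h_x(t/t',u/u')$. A second use of \eqref{eq:conv} gives $H'_\Omega(\Omega_\phi)=h_B(\Gamma)$.
\end{proof}

\begin{remark}
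The local $h$-polynomial can also be read from $\Omega_\phi$ without using Theorem~\ref{thm:decomp} or \eqref{eq:conv}. Let $N$ be the image of $\tau$, which is closed under products. The map $\pi(f)=f-\tau(f-\ov f)$ kills $N$ and fixes every $f$ with $f=\ov f$. By \eqref{eq:hx}, $h(\Gamma_x)-F(\ell_x)\in N$, while $G^*(\Phi_{[x,\hi]})$ is $1$ or lies in $N$. Since $\ell^h_\hi=\ov{\ell^h_\hi}$ by \cite[Corollary~4.5]{KS}, we obtain
\[
\ell^h_\hi=\pi\Bigl(\sum_{x\in B}F(\ell_x)\,G^*(\Phi_{[x,\hi]})\Bigr).
\]
\end{remark}

\section{An example}\label{sec:example}

\begin{example}
Let $B$ be the face lattice of a triangle, so that $\Phi_B=c^2+d$. Form $\Gamma$ by joining the midpoint of an edge $x$ to the opposite vertex. The fiber over $x$ consists of a vertex and two edges, so $T_x=bz+2cb$. Since $A_x=c$,
\[
\ell_x=T_x-A_x\,b=bz+cb=d.
\]
The other vertices and edges are not subdivided and have local $cd$-index $0$. Thus \eqref{eq:boundary} gives $A_\hi=\Phi_B+d=c^2+2d$, the $cd$-index of a quadrilateral. The fiber over $\hi$ consists of an edge and two triangles, so $T_\hi=cbz+2(c^2+d)b$ and $\ell_\hi=T_\hi-A_\hi\,b=cd$. Therefore
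\[
\Phi_\Gamma=c^2+2d+cd,\qquad
\Omega_\phi=1\otimes(c^2+d)+d'\otimes1+c'd'\otimes e.
\]
\end{example}

\end{document}
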